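\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\spt}{\operatorname{spt}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\begin{document}
\title{Optimal bounds for the dimension of the support in the multi-marginal optimal transportation problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We identify the best bounds that the mixed second derivatives of the cost can give for the local Lipschitz and Hausdorff dimensions of the support of a multi-marginal optimizer, with no assumption on the marginals. For $m$ marginals on the line and a Gaussian mixed Hessian, the Hausdorff dimension is at most $m^{3/5}\log m$ with high probability, while Pass's signature bound is of order $m$. On the other hand, there are open sets of quadratic costs with optimizers of dimension roughly $m/3$.
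\end{abstract}

\section{Introduction}

Let $\mu_1,\dots,\mu_m$ be Borel probability measures on smooth manifolds $M_1,\dots,M_m$ of dimensions $n_1,\dots,n_m$. Put $M=M_1\times\dots\times M_m$ and $N=\sum n_i$, and let $c\in C^2(M)$. The multi-marginal optimal transportation problem is to minimize $\int c\,d\gamma$ over the measures $\gamma$ on $M$ with marginals $\mu_i$. By an \emph{optimizer} we mean a measure $\gamma$, with $c\in L^1(\gamma)$, which solves this problem for its own marginals. We ask how large its support $\spt(\gamma)$ can be near a point $x$, given only the \emph{mixed Hessian} $G$ at $x$. This is the symmetric $N\times N$ matrix with blocks $G_{ij}=D^2_{x_ix_j}c(x)$ for $i\ne j$ and $G_{ii}=0$.

For two $n$-dimensional marginals and invertible $G_{12}$, McCann, Pass and Warren \cite{MPW} showed that the support lies locally in an $n$-dimensional Lipschitz submanifold. For more marginals, optimizers lie on graphs for certain costs \cite{GS,C}, but can have much larger dimension for others. The basic general result is due to Pass \cite{P}. He attaches to $G$ a convex family of symmetric bilinear forms. If $\sigma(G)$ is the least number of non-positive eigenvalues of a form in the family, then near $x$ the support lies in a Lipschitz submanifold of dimension $\sigma(G)$.\footnote{This is what the proof of \cite[Theorem 2.3]{P} gives, and it is the statement in \cite{P2}. The preprint version of \cite{P} has $N-q_-$ in place of $N-q_+$.}

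Recently Brizzi and Friesecke \cite{BF} used Kantorovich duality, and the invariance of the problem under adding functions of single variables to $c$, to obtain a dimension bound from which they recover that of Pass.\footnote{We know \cite{BF} only in part. Nothing below depends on it.} The number to which duality naturally leads is
\[
\kappa(G)=\max\{\dim\ker(G+D): D\text{ block diagonal},\ G+D\geq0\}.
\]
Indeed, at a point of the support where the dual potentials are twice differentiable, the tangent directions lie in such a kernel. For compactly supported, absolutely continuous marginals, Alexandrov's theorem makes this true at $\gamma$-almost every point. The argument does not control the rest of the support, and it does not apply to singular marginals.

We keep the full generality of \cite{P}: arbitrary marginals and the whole closed support. We define two numbers $\ell(G)$ and $\D(G)$, with
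\begin{equation}\label{chain}
\kappa(G)\le\D(G)\le\ell(G)\le\sigma(G).
\end{equation}
Our main result, Theorem \ref{main}, says that near $x$ the support lies in a Lipschitz submanifold of dimension $\ell(G)$, that its local Hausdorff dimension at $x$ is at most $\D(G)$, and that \emph{both bounds are attained for every $G$}.

The number $\ell(G)$ is given by linear algebra. The number $\D(G)$ is given by a covering problem, and most of our work goes into estimating it. Suppose all $n_i=n$ and $m$ is large.
\begin{itemize}
\item If $G$ is Gaussian, then with high probability $\D(G)\le m^{(n+2)/(n+4)}\log m$, while $\sigma(G)$ is of order $m$ (Theorem \ref{random} and Proposition \ref{signature}).
\item For $n=1$ there are $G$ with $\ell(G)=1$ and $\sigma(G)$ of order $m$. This answers a question raised in \cite[Section 2.3.1]{P2}.
\item For generic $G$ one has $\kappa(G)=O(\sqrt m)$, so one might expect $\D(G)=O(\sqrt m)$, or at least $o(m)$, for generic $G$. This is false. For each $s<\frac23\lfloor N/2\rfloor$ there is an open set of Hessians with $\D(G)>s$ (Theorem \ref{open}).
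\end{itemize}
Two quantitative questions remain open. We do not know the best exponent in the Gaussian case. We also locate the best bound valid for generic Hessians only between roughly $N/3$ and $N/2$.

Section 2 contains the main theorem and Section 3 some examples. Sections 4 and 5 estimate $\D$ and $\sigma$ for random Hessians. Section 6 constructs the optimizers of large dimension.

\section{Dimension of the support}

We work in product coordinates and write $v=(v_1,\dots,v_m)\in\R^N$ with $v_i\in\R^{n_i}$. For a symmetric matrix $H$ put $q_H(v)=\frac12\ip{Hv}{v}$. For a partition $p=\{p_+,p_-\}$ of $\{1,\dots,m\}$ into two nonempty sets, put
\[
g_p(v,v)=2\sum_{i\in p_+,\,j\in p_-}\ip{v_i}{G_{ij}v_j}.
\]
The family which defines $\sigma(G)$ is the convex hull of the $g_p$.

\begin{definition}
A set $S$ is \emph{$c$-cyclically monotone} if
\[
\sum_{j=1}^r c(x^j)\le\sum_{j=1}^r c\big(x_1^{\tau_1(j)},\dots,x_m^{\tau_m(j)}\big)
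\]
for all $x^1,\dots,x^r\in S$ and all permutations $\tau_1,\dots,\tau_m$. It is \emph{$c$-splitting} if there are real functions $u_i$ on its projections $S_i$ with $\sum u_i(x_i)\le c(x)$ on $\prod S_i$ and equality on $S$. When $c=q_H$ we say $H$-cyclically monotone and $H$-splitting.
\end{definition}

Splitting sets are cyclically monotone. The class of $H$-cyclically monotone sets is invariant under translations and dilations. It is unchanged if $H$ is multiplied by a positive number or its diagonal blocks are altered. If $c_\nu\to c$ locally uniformly, a Hausdorff limit of compact $c_\nu$-cyclically monotone sets is $c$-cyclically monotone. The next facts are known \cite{KP,Gr}; we recall the proofs.

\begin{lemma}\label{cm}
(i) The support of an optimizer is $c$-cyclically monotone. (ii) A probability measure with compact, $c$-cyclically monotone support is an optimizer. (iii) A finite $c$-cyclically monotone set is $c$-splitting.
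\end{lemma}

\begin{proof}
(i) Suppose the inequality fails at $x^1,\dots,x^r\in\spt(\gamma)$. Take independent points with laws $\gamma_j$, where $\gamma_j$ is $\gamma$ conditioned on a small neighbourhood of $x^j$. Let $\gamma_j'$ be the laws of the rearranged points. For small $\epsilon$, the measure $\gamma+\epsilon\sum(\gamma_j'-\gamma_j)$ is a cheaper competitor.

(ii) Draw $r$ independent points from $\gamma$ and $r$ from a competitor. For each $i$, the two empirical $i$th marginals converge almost surely to $\mu_i$. Hence they can be matched by a permutation with mean distance tending to $0$. Apply cyclical monotonicity, divide by $r$, and use the uniform continuity of $c$.

(iii) Apply (ii) and linear programming duality to the uniform measure on the set.
\end{proof}

\begin{definition}
Let $\mathcal C(G)=\{v: g_p(v,v)\le0\text{ for every }p\}$. Let $\ell(G)$ be the least codimension of a linear subspace meeting $\mathcal C(G)$ only at $0$.

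Let $\mathcal N_G(\delta)$ be the least integer such that every $G$-cyclically monotone subset of the closed unit ball can be covered by that many open balls of radius $\delta$. Put
\[
\D(G)=\inf_{0<\delta\le1/2}\frac{\log\mathcal N_G(\delta)}{\log(1/\delta)}.
\]
\end{definition}

A Lipschitz submanifold of dimension $d$ means a set which, near each of its points, is the graph of a Lipschitz function of $d$ variables in some $C^1$ chart.

\begin{theorem}\label{main}
Let $c\in C^2(M)$ have mixed Hessian $G$ at $x$.
\begin{enumerate}
\item[(a)] There is a neighbourhood $O$ of $x$ such that, for every optimizer $\gamma$, the set $\spt(\gamma)\cap O$ lies in a Lipschitz submanifold of dimension $\ell(G)$.
\item[(b)] For each $s>\D(G)$ there is a neighbourhood $O$ of $x$ such that, for every optimizer $\gamma$, the upper box dimension of $\spt(\gamma)\cap O$, and hence its Hausdorff dimension, is at most $s$.
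\end{enumerate}
Conversely, let $G$ be any symmetric matrix with zero diagonal blocks, and take $c=q_G$ on $\R^N$.
\begin{enumerate}
\item[(c)] There is a compactly supported optimizer whose support lies, in no neighbourhood of $0$, in a Lipschitz submanifold of dimension less than $\ell(G)$.
\item[(d)] There is a compactly supported optimizer whose support has Hausdorff dimension $\D(G)$ in every neighbourhood of $0$.
\end{enumerate}
\end{theorem}

We make some comments before the proof. By (b), (d) and Lemma \ref{cm}, $\D(G)$ is the largest Hausdorff dimension of a compact $G$-cyclically monotone set. So, like $\ell(G)$, it does not depend on the coordinates. The advantage of the definition is that a covering estimate at a single scale bounds it.

The inequalities \eqref{chain} now follow. The kernel of $G+D\ge0$ is a splitting set, so $\kappa\le\D$. Parts (a) and (d) give $\D\le\ell$. Finally, a subspace on which a convex combination of the $g_p$ is positive definite meets $\mathcal C(G)$ only at $0$, so $\ell\le\sigma$.

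Part (a) is the argument of \cite{P}, except that the partition is allowed to depend on the pair of points. Part (d) uses the method of Furstenberg's theorem on microsets \cite{F}.

\begin{proof}
(a) Let $W$ have codimension $\ell(G)$ and meet $\mathcal C(G)$ only at $0$. Let $\pi$ be the orthogonal projection onto $W^\perp$. By compactness there is $\alpha>0$ such that $\max_pg_p(v,v)\ge\alpha|v|^2$ whenever $|\pi v|\le\alpha|v|$.

Let $y$ and $y+v$ be distinct points of $\spt(\gamma)$ in a small product of balls around $x$. Given $p$, write $v=v_++v_-$ accordingly. Lemma \ref{cm} gives
\begin{align*}
0&\ge c(y+v)+c(y)-c(y+v_+)-c(y+v_-)\\
&=\int_0^1\!\!\int_0^1\ip{v_+}{D^2c(y+sv_++tv_-)v_-}\,ds\,dt\ \ge\ \tfrac12g_p(v,v)-\tfrac\alpha4|v|^2 .
\end{align*}
This holds for all $p$, so $|\pi v|>\alpha|v|$. Thus the support is locally a Lipschitz graph over a subset of $W^\perp$. Kirszbraun's theorem extends the graph over all of $W^\perp$.

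(b) Choose $\delta\le\frac12$ with $\mathcal N:=\mathcal N_G(\delta)\le\delta^{-s}$. We claim there is $r_0>0$ such that, for every closed $c$-cyclically monotone $S$ and every closed ball $\bar B(y,r)\subset B(x,r_0)$, the set $S\cap\bar B(y,r)$ can be covered by $\mathcal N$ open balls of radius $\delta r$.

Otherwise there are counterexamples $S_\nu$ with $y_\nu\to x$ and $r_\nu\to0$. The sets $T_\nu=(S_\nu\cap\bar B(y_\nu,r_\nu)-y_\nu)/r_\nu$ are cyclically monotone for the costs
\[
r_\nu^{-2}\big[c(y_\nu+r_\nu v)-c(y_\nu)-r_\nu Dc(y_\nu)v\big],
\]
which converge locally uniformly to $q_{D^2c(x)}(v)$. A subsequential Hausdorff limit of the $T_\nu$ is therefore $G$-cyclically monotone, so it is covered by $\mathcal N$ open balls of radius $\delta$. The same balls cover $T_\nu$ far along the subsequence, a contradiction.

Iterate the claim, starting from $\bar B(x,r_0/4)$ and discarding balls which miss their parent. All the balls stay in $\bar B(x,3r_0/4)$. Thus $S\cap\bar B(x,r_0/4)$ is covered by $\delta^{-sj}$ balls of radius $\delta^jr_0/4$ for every $j$, which proves (b).

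(c) Choose unit vectors $v^0,v^1,\ldots\in\mathcal C(G)$ such that every unit vector of $\mathcal C(G)$ is the limit of a subsequence. We find $w$ such that, for all small $\lambda>0$, the compact set
\[
S=\{0\}\cup\bigcup_{r\ge0}\lambda^r\big(w+\lambda\{0,v^r\}\big)
\]
is $G$-cyclically monotone.

Join $i$ to $j$ when $G_{ij}\neq0$. The cost is a sum over the components of this graph, and the restriction of a vector of $\mathcal C(G)$ to a component lies in the corresponding cone. A product of cyclically monotone sets is cyclically monotone for the sum of the costs, and an isolated vertex imposes no condition. So it suffices to treat a connected graph with at least two vertices, allowing $|v^r|\le1$.

In this case no $g_p$ vanishes identically. Choose $w$ with $|w|=\frac12$ such that no $g_p$ vanishes at any of the vectors $(\pm w_1,\dots,\pm w_m)$. Then choose the signs so as to minimize $q_G$. Reversing the signs on $p_+$ changes $q_G(w)$ by $-g_p(w,w)$. Hence $g_p(w,w)<0$ for all $p$, and in particular every $w_i\ne0$.

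Call a finite subset of the closed unit ball \emph{good} if it is split by functions with $\sum_i\max|u_i|\le\|G\|$. For $I\subset\{1,\dots,m\}$, let $v_I$ be $v$ with the blocks outside $I$ set to zero. If $p=\{I,I^c\}$ is a partition, then
\begin{equation}\label{pair}
q_G(v_I)-\sum_{i\in I}\tfrac12\ip{v_i}{(Gv)_i}=-\tfrac14g_p(v,v).
\end{equation}
The left side vanishes if $I$ or $I^c$ is empty. Thus $\{0,v^r\}$ is good.

Suppose $T^0$ and $T^1$ are good, with functions $u_i^0$ and $u_i^1$. For $2\lambda<\min|w_i|$, define functions on the projections of $T=\lambda T^0\cup(w+\lambda T^1)$ by
\[
u_i(\lambda y_i)=\lambda^2u_i^0(y_i),\qquad
u_i(w_i+\lambda y_i)=\ip{(Gw)_i}{\tfrac12w_i+\lambda y_i}+\lambda^2u^1_i(y_i).
\]
A point in the product of the projections has the form $w_I+\lambda y$. If $I$ or $I^c$ is empty, then $q_G-\sum u_i$ equals $\lambda^2(q_G-\sum u_i^a)(y)$ there, with $a=0$ or $1$. This is nonnegative and vanishes on $T$. Otherwise it equals $-\frac14g_p(w,w)+O(\lambda)$ by \eqref{pair}, which is positive for small $\lambda$. Also $\sum\max|u_i|\le(\frac18+O(\lambda))\|G\|$. So $T$ is good for all $\lambda$ below a threshold independent of $T^0$ and $T^1$. By induction every finite truncation of $S$ is good, so $S$ is cyclically monotone.

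Any probability measure with support $S$ is thus an optimizer. Suppose that near $0$ the set $S$ lies in a Lipschitz submanifold of dimension $d$. Then there is a $C^1$ map $\pi$ into $\R^d$ with $|y-y'|\le C|\pi(y)-\pi(y')|$ for $y,y'\in S$ near $0$. Apply this to $\lambda^rw$ and $\lambda^r(w+\lambda v^r)$ and let $r\to\infty$. We get $|v|\le C|D\pi(0)v|$ on $\mathcal C(G)$. So $\ker D\pi(0)$ meets $\mathcal C(G)$ only at $0$, and $d\ge\ell(G)$.

(d) Put $s=\D(G)$. It is positive, because a segment in a coordinate direction is cyclically monotone. Since $\mathcal N_G(\delta)\ge\delta^{-s}$, for each large $L$ there is a $G$-cyclically monotone set of at least $2^{sL}/C$ points in $[0,1)^N$, lying in distinct dyadic cubes of generation $L$. Here $C=C(N)$. Let $\nu$ be the uniform measure on this set.

Fix $0<t<s$ and an integer $R\ge1$. If $L$ is large, there is a dyadic cube $Q$ of generation at most $L-R$, with $\nu(Q)>0$, such that
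\[
\nu(Q')\le2^{-tj}\nu(Q)\quad\text{whenever $Q'\subset Q$ lies $j\le R$ generations below $Q$.}
\]
For if not, start from $[0,1)^N$ and pass repeatedly to a subcube violating this inequality. We reach a cube of generation in $(L-R,L]$ with mass at least $2^{-tL}$. But its mass is at most $C2^{NR}2^{-sL}$, which is impossible for large $L$.

Rescale $Q$ to the unit cube and normalize $\nu|_Q$. The result has cyclically monotone support and gives mass at most $Cr^t$ to balls of radius $r\in[2^{-R},1]$. Let $t\uparrow s$ and $R\to\infty$, and pass to a subsequence along which the measures and their supports converge. The limit $\gamma$ has cyclically monotone support, so it is an optimizer. It satisfies $\gamma(B(y,r))\le Cr^s$ for all $r\le1$, so every set of positive measure has dimension at least $s$. Translate so that $0\in\spt(\gamma)$, and use (b) for the opposite inequality.
\end{proof}

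\section{Examples}

\begin{example}
In the standard examples the four numbers in \eqref{chain} agree. If $m=2$ and $G_{12}$ has rank $r$, the singular value decomposition gives $\kappa=\sigma=N-r$.

Next let $c=h(\sum x_i)$ on $(\R^n)^m$, where $D^2h$ has $j$ positive and $n-j$ negative eigenvalues. Let $J$ be the $m\times m$ matrix of ones. After a change of coordinates, $G$ is a direct sum of $j$ copies of $J-I$ and $n-j$ copies of $I-J$. These have the positive semidefinite completions $J$ and $mI-J$. Since $G$ is a positive multiple of the average of the $g_p$, we get $\kappa=\sigma=(m-1)j+n-j$.
\end{example}

\begin{example}\label{sub}
Let $n_i=1$ and $G_{ij}<0$ for all $i\neq j$, as in Carlier's theorem \cite{C}. If $v$ has entries of both signs, then $p_+=\{i:v_i>0\}$ gives $g_p(v,v)>0$; this observation is from \cite[Section 6]{P}. So the hyperplane $\sum v_i=0$ meets $\mathcal C(G)$ only at $0$, and $\ell(G)=1$. We shall see that $\sigma(G)$ can be of order $m$.
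\end{example}

\begin{example}\label{generic}
Let all $n_i=n$. For $G$ outside a closed set of measure zero,
\[
\kappa(G)\le\sqrt{mn(n+1)},\qquad\sigma(G)\le n\lceil m/2\rceil .
\]
The first bound is a dimension count familiar in factor analysis \cite{Sh}. The symmetric matrices of nullity $j$ form a semialgebraic set of codimension $j(j+1)/2$, while the diagonal blocks carry only $mn(n+1)/2$ parameters. For the second, take $|p_+|=\lfloor m/2\rfloor$. Generically the matrix $(G_{ij})_{i\in p_+,j\in p_-}$ has full rank, so $g_p$ has $n\lfloor m/2\rfloor$ positive eigenvalues.
\end{example}

\section{The dimension for a typical Hessian}

In this section and the next, all $n_i=n$, and $C$ denotes constants depending only on $n$. We call $G$ \emph{Gaussian} if the entries of the blocks $G_{ij}$, $i<j$, are independent standard normal variables. We write $\|\cdot\|$ for the operator norm and $\|\cdot\|_F$ for the Frobenius norm.

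\begin{theorem}\label{random}
If $G$ is Gaussian, then with probability at least $1-Ce^{-m/C}$,
\[
\D(G)\le m^{\frac{n+2}{n+4}}\log m .
\]
\end{theorem}

By Theorem \ref{main}, this bounds the local dimension of every optimizer, for every $C^2$ cost with this mixed Hessian.

The proof compares $G$ with a small Gaussian perturbation of it, a device familiar from spin glasses \cite{Ch}. A large splitting set would let us profit from the perturbation by more than concentration of measure allows. Let $W$ be a standard Gaussian vector in the space of symmetric $N\times N$ matrices with the Frobenius inner product. We use the standard bound $\mathbb P(\|W\|>2\sqrt N)\le Ce^{-m/C}$. For a probability measure $\gamma$ put $\Sigma(\gamma)=\int y\otimes y\,d\gamma(y)$.

\begin{lemma}\label{gain}
There is an absolute constant $C_1\ge1$ with the following property. Let $k\ge C_1$, and let $X$ be a finite set of at least $e^k$ points of the closed unit ball, at mutual distances at least $\frac12$. Then $X$ has a translate $Y\subset\bar B(0,2)$ such that, with probability at least $1/100$, some probability measure $\gamma$ on $Y$ satisfies
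\[
\|\Sigma(\gamma)\|_F\le C_1/\sqrt k,\qquad\ip{W}{\Sigma(\gamma)}\le-\sqrt k/C_1 .
\]
\end{lemma}

\begin{proof}
Let $\vartheta\in\R^N$ maximize $\log\sum_{x\in X}e^{\ip\vartheta x}-2|\vartheta|^2/k$. The probability measure on $X$ proportional to $e^{\ip\vartheta x}$ has mean $b=4\vartheta/k$. Hence $|\vartheta|\le k/4$, and each atom has mass at most $e^{-k/2}$. Translate this measure to $Y=X-b$. By maximality, a point $y$ with this law satisfies
\[
\E e^{\ip\xi y}\le e^{2|\xi|^2/k}\quad\text{for all }\xi.
\]
For an independent copy $y'$, the variable $R=\ip y{y'}$ therefore has $\mathbb P(|R|>t)\le2e^{-kt^2/32}$, and so $\E e^{kR^2/64}\le3$. At most one point of $Y$ has $|y|<\frac14$. Condition on $|y|\ge\frac14$ and call the resulting measure $\nu$. Then $\iint e^{kR^2/64}d\nu\,d\nu\le12$.

Put $\beta=\sqrt{k/128}$ and
\[
\omega(y)=\exp\big(-\beta\ip{Wy}y-\tfrac12\beta^2|y|^4\big),\qquad Z=\int\omega\,d\nu .
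\]
The covariance of $\ip{Wy}y$ and $\ip{Wy'}{y'}$ is $R^2$. Taking expectations in $W$, we get $\E Z=1$ and
\begin{gather*}
\E Z^2=\iint e^{\beta^2R^2}d\nu\,d\nu\le12,\\
\E\Big\|\int y\otimes y\,\omega\,d\nu\Big\|_F^2=\iint R^2e^{\beta^2R^2}d\nu\,d\nu\le\frac{12}{\beta^2},\\
\E\int\big|\ip{Wy}y+\beta|y|^4\big|\,\omega\,d\nu\le\int|y|^2d\nu\le4 .
\end{gather*}
The Paley--Zygmund inequality gives $\mathbb P(Z\ge\frac12)\ge\frac1{48}$. Each of the last two random quantities exceeds $200$ times its stated bound with probability at most $\frac1{200}$. So with probability at least $\frac1{100}$, the measure $\gamma=\omega\nu/Z$ has $\|\Sigma(\gamma)\|_F=O(1/\beta)$ and $\ip W{\Sigma(\gamma)}\le-4^{-4}\beta+1600$.
\end{proof}

Let $\mathcal B$ be the convex set of symmetric $H$ with $\|H\|\le\frac12$, and put $A_H=(I-H)^{-1}$ for $H\in\mathcal B$. Let $\Psi$ be the set of $C^1$ functions on $\R^n$ whose gradient is bounded by $2$ and is $2$-Lipschitz. The next lemma, a form of Toland's duality \cite{T}, replaces the potentials by members of $\Psi$.

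\begin{lemma}\label{dual}
Let $H\in\mathcal B$, and let $Y\subset\bar B(0,2)$ be finite, nonempty and $H$-cyclically monotone. There are $\psi_1,\dots,\psi_m\in\Psi$ with $\sum\psi_i(z_i)\le\frac12\ip{A_Hz}z$ on $\R^N$, and with equality on $(I-H)Y$.
\end{lemma}

\begin{proof}
By Lemma \ref{cm}, $Y$ is split by functions $u_i$ on its projections $Y_i$. The function $q_H-\sum q_{H_{ii}}$ is affine in each block variable. We may therefore replace each $u_i-q_{H_{ii}}$ by its concave envelope on $\operatorname{conv}Y_i$. The inequality $\sum u_i\le q_H$ then holds on $\prod\operatorname{conv}Y_i$, still with equality on $Y$.

Let $\psi_i$ be the Legendre transform of $\frac12|\cdot|^2-u_i$, extended by $+\infty$. That function is $\frac12$-strongly convex, with domain in the ball of radius $2$. Hence $\psi_i\in\Psi$. Moreover
\[
\sum\psi_i(z_i)\le\sup_{y\in\R^N}\big[\ip zy-\tfrac12\ip{(I-H)y}y\big]=\tfrac12\ip{A_Hz}z .
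\]
Equality holds when the maximizer $y=A_Hz$ belongs to $Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{random}]
We may assume $m$ is large. Put
\[
k=\tfrac12m^{\frac{n+2}{n+4}}\log m,\qquad\theta=\frac{\sqrt{k/N}}{96C_1},\qquad r=\frac{3C_1}{\sqrt k},
\]
so that $1/m\le\theta\le1$. Let $W'$ be an independent copy of $W$, and put
\[
W_t=W\cos t+W'\sin t,\qquad H=\frac{W}{4\sqrt N},\qquad H'=\frac{W_\theta}{4\sqrt N}.
\]
The off-diagonal blocks of $H$ form a positive multiple of a Gaussian $G$.

Call $H$ \emph{bad} if the closed unit ball contains an $H$-cyclically monotone set of $\lceil e^k\rceil$ points at mutual distances at least $\frac12$. This is a closed condition. If $H$ is not bad, then $\mathcal N_G(\frac12)\le e^k$ and so $\D(G)\le2k$. It remains to bound the probability that $H$ is bad.

\emph{Step 1: concentration, uniformly in the potentials.} For $H\in\mathcal B$ and bounded Borel functions $\psi=(\psi_1,\dots,\psi_m)$ on the closed ball of radius $3$, put
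\[
V_\psi(H)=\inf_\nu\int\Big[\tfrac12\ip{A_Hz}z-\sum\psi_i(z_i)\Big]d\nu(z).
\]
The infimum is over probability measures on $\bar B(0,3)\subset\R^N$ with $\|\Sigma(\nu)\|_F\le r$. The map $H\mapsto A_H$ is $4$-Lipschitz on $\mathcal B$ in the Frobenius norm, so $V_\psi$ is $2r$-Lipschitz. Extend $V_\psi$ to all $H$ by composing with the nearest point projection onto $\mathcal B$.

We use the Maurey--Pisier argument \cite{Pi}. If $\Phi$ is smooth and $L$-Lipschitz, then $\Phi(W_\theta)-\Phi(W)=\int_0^\theta\ip{\nabla\Phi(W_t)}{\dot W_t}dt$, and $\dot W_t$ is a standard Gaussian independent of $W_t$. Jensen's inequality gives
\[
\E e^{a(\Phi(W)-\Phi(W_\theta))}\le e^{a^2\theta^2L^2/2}\quad\text{for all }a\in\R .
\]
By approximation, smoothness is not needed. Taking $L=r/(2\sqrt N)$, we obtain for each fixed $\psi$ and each $K>0$
\begin{equation}\label{tail}
\mathbb P\Big(V_\psi(H)-V_\psi(H')>\theta r\sqrt{K/N}\Big)\le e^{-2K}.
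\end{equation}

Next we discretize $\Psi$. Additive constants cancel in $V_\psi(H)-V_\psi(H')$, so we may assume $\psi_i(0)=0$. Using dyadic annuli, choose $C\theta^{-n}\log m$ nodes in $\bar B(0,3)\subset\R^n$ so that each $\zeta$ in that ball is within $\frac\theta{20}\max(|\zeta|,m^{-1/2})$ of a node. Approximate $\psi_i$ by its first order Taylor polynomial at a nearest node, with coefficients rounded to multiples of $\theta^2/(Cm)$. The error at $\zeta$ is at most $\frac{\theta^2}{100}(|\zeta|^2+1/m)$.

Summing over $i$, we see that this changes $V_\psi$ by at most $\theta^2/10$. There are at most $m^C$ choices per node, so there are at most $e^K$ approximating $m$-tuples, where $K=Cm\theta^{-n}\log^2m$. Our choice of $k$ gives $K/k^2\le C(\log m)^{-n/2}$. Hence
\[
\theta r\sqrt{K/N}\le C\theta^2\sqrt K/k=o(\theta^2).
\]
By \eqref{tail} and a union bound, with probability at least $1-e^{-K}$,
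\begin{equation}\label{uniform}
V_\psi(H')>V_\psi(H)-\theta^2\quad\text{for all }\psi\in\Psi^m .
\end{equation}
Thus there is an event $\Omega$ of probability at least $1-Ce^{-m/C}$ on which \eqref{uniform} holds, $H'\in\mathcal B$, and $\|W'\|\le2\sqrt N$.

\emph{Step 2: bad matrices violate \eqref{uniform}.} Fix a bad $H\in\mathcal B$. Take $Y$ from Lemma \ref{gain} and then $\psi$ from Lemma \ref{dual}, so that $V_\psi(H)\ge0$. With probability at least $1/100$ over $W'$, there is a measure $\gamma$ on $Y$ as in Lemma \ref{gain}, with $W'$ in place of $W$. We show that $\Omega$ then fails.

Suppose it holds. The image of $\gamma$ under $I-H$ is admissible in the definition of $V_\psi$. Put
\[
E=H'-H=(\cos\theta-1)H+\frac{\sin\theta}{4\sqrt N}W',
\]
so that $\|E\|\le\theta$. We have $A_{H'}-A_H=A_HEA_H+A_HEA_{H'}EA_H$. The equality case of Lemma \ref{dual} now gives
\begin{align*}
V_\psi(H')&\le\frac12\int\big[\ip{Ey}y+\ip{A_{H'}Ey}{Ey}\big]d\gamma(y)\\
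&\le\frac{\sin\theta}{8\sqrt N}\ip{W'}{\Sigma(\gamma)}+5\theta^2
\le-\frac{\theta\sqrt k}{16C_1\sqrt N}+5\theta^2=-\theta^2 .
\end{align*}
This contradicts \eqref{uniform}. By Fubini's theorem, the probability that $H$ is bad and lies in $\mathcal B$ is at most $100\,\mathbb P(\Omega^c)$. Since $\mathbb P(H\notin\mathcal B)\le Ce^{-m/C}$, the theorem follows.
\end{proof}

\section{The signature of $g$}

We now check that no choice of weights in $g=\sum t_pg_p$ gives a sublinear bound in these situations.

\begin{proposition}\label{signature}
(i) If $G$ is Gaussian, then $\sigma(G)\ge m/C$ with probability at least $1-Ce^{-m/C}$.

(ii) For $n=1$ and all large $m$, there is a $G$ with all off-diagonal entries negative and $\sigma(G)\ge m/C$.
\end{proposition}

\begin{proof}
(i) With the stated probability, $\|G\|\le C\sqrt m$, and at most $m^2/8$ ordered pairs $i\ne j$ have $\|G_{ij}\|_F\le\frac1{20}$. Assume both, and let $g=\sum t_pg_p$ be any convex combination. Its blocks are $a_{ij}G_{ij}$, where $a_{ij}$ is the total weight of the partitions separating $i$ from $j$. The numbers $a_{ij}$ satisfy the triangle inequality. Also $a_{ij}=|f_i-f_j|^2$, where $f_i=(\sqrt{t_p}\,1_{i\in p_+})_p$.

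Let $\tau$ be the least number such that some set $B=\{i:a_{io}\le\tau\}$, with $o$ an index, has at least $m/2$ elements. If $\tau=0$, then $g$ vanishes on $\bigoplus_{i\in B}\R^n$ and has at least $N/2$ non-positive eigenvalues. Otherwise put $r_i=\tau+a_{io}$, $e_i=\sqrt\tau(f_i-f_o)/r_i$, and
\begin{equation}\label{b}
b_{ij}=\frac{\tau a_{ij}}{r_ir_j}=\frac{a_{io}}{r_i}\frac\tau{r_j}+\frac\tau{r_i}\frac{a_{jo}}{r_j}-2\ip{e_i}{e_j}.
\end{equation}
The matrix $\tilde g=(b_{ij}G_{ij})$ is congruent to $g$. We have $|e_i|\le\frac12$, and $(\ip{e_i}{e_j}G_{ij})=U^T(G\otimes I)U$ with $Uv=(v_i\otimes e_i)_i$. So \eqref{b} gives $\|\tilde g\|\le3\|G\|$.

For each $i\in B$, the minimality of $\tau$ gives more than $m/2$ indices $j$ with $a_{ij}\ge\tau$. For these, $r_i\le2\tau$ and $r_j\le3a_{ij}$, so $b_{ij}\ge\frac16$. Hence $\|\tilde g\|_F^2\ge m^2/C$. As $\tilde g$ has trace zero, the moduli of its negative eigenvalues sum to at least
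\[
\frac{\|\tilde g\|_F^2}{2\|\tilde g\|}\ge\frac{m^{3/2}}C .
\]
Each is at most $C\sqrt m$. So at least $m/C$ eigenvalues lie below $-\sqrt m/C$.

(ii) Choose $G$ with the two properties above and all entries less than $m^{1/4}$. Subtract $m^{1/4}$ from each off-diagonal entry. The case $\tau=0$ is unchanged. If $\tau>0$, then by \eqref{b} we have added to $\tilde g$ a matrix of rank at most $2$ and a positive semidefinite matrix of trace at most $m^{5/4}$. The latter has only $O(m^{3/4})$ eigenvalues above $\sqrt m/C$. So at least $m/C-O(m^{3/4})$ negative eigenvalues remain.
\end{proof}

The matrices in (ii) have $\ell(G)=1$ by Example \ref{sub}. Their costs $q_G$ are compatible in the sense of \cite{P,P2}, that is, $G_{ij}G_{kj}^{-1}G_{ki}<0$ for distinct $i,j,k$. Pass \cite[Section 2.3.1]{P2} left open whether compatibility implies that some $g$ has signature $(m-1,1,0)$. For large $m$ it does not.

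\section{Open sets of costs with self-similar optimizers}

The exceptional set in Theorem \ref{random} has small measure, but we now show that it has interior points.

\begin{theorem}\label{open}
Let $n_1,\dots,n_m$ be arbitrary and let $s<\frac23\lfloor N/2\rfloor$. There is a nonempty open set of mixed Hessians $G$ for which the cost $q_G$ has an optimizer whose support is a self-similar set of Hausdorff dimension greater than $s$.
\end{theorem}

By Example \ref{generic}, $\D/\kappa$ is therefore at least of order $\sqrt m$ on an open set, and the generic bound of about $N/2$ cannot be improved beyond about $N/3$. Fractal optimizers lying inside a linear splitting set appear in \cite{DGN}. Ours are far larger than any kernel in the definition of $\kappa$.

The arithmetic below is borrowed from real interference alignment in information theory. Bounded integer polynomials in the coefficients of a linear system are used as digits in \cite{MGMK}, following \cite{CJ}, and self-similar measures are used in \cite{WSV}. What has to be added here is optimality, that is, a global inequality for the potentials.

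We treat the $N$ coordinates as separate marginals. This suffices, because a splitting set remains splitting when coordinates are grouped, and deleting the diagonal blocks is an open map. We also assume $N=2k$; if $N$ is odd, set the last coordinate equal to zero. The first lemma reduces the problem to a finite one.

\begin{lemma}\label{digits}
Let $H$ be symmetric and $0<\lambda\le\frac12$. Let $A\subset[-1,1]$ be a finite set whose points are at least $5\lambda$ apart, and let $u,\pi:A\to\R$. For $x\in A^N$ put
\[
f(x)=q_H(x)-\sum_iu(x_i),\qquad h(x)=Hx-(\pi(x_i))_i .
\]
Suppose $f\ge2\lambda\|h\|_{\ell^1}$ on $A^N$, and $f=0$ on a nonempty $F\subset A^N$. Then $S=\{\sum_{l\ge0}\lambda^lx^l:x^l\in F\}$ is $H$-splitting and has Hausdorff dimension $\log|F|/\log(1/\lambda)$.
\end{lemma}

\begin{proof}
Expansions $\sum\lambda^la^l$ with $a^l\in A$ are unique, since $2\lambda/(1-\lambda)<5\lambda$. So $S$ is a self-similar set with disjoint pieces, which gives its dimension. For $x=\sum\lambda^lx^l$ with arbitrary $x^l\in A^N$, put $r^l=\sum_{j\ge1}\lambda^jx^{l+j}$ and
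\[
u_i(x_i)=\sum_l\lambda^{2l}\big[u(x_i^l)+\pi(x_i^l)r_i^l\big].
\]
This depends only on $x_i$. Expanding $q_H(x)$ gives
\[
q_H(x)-\sum_iu_i(x_i)=\sum_l\lambda^{2l}\big[f(x^l)+\ip{h(x^l)}{r^l}\big].
\]
Since $|r_i^l|\le2\lambda$, every term is nonnegative. On $S$ every term is zero, because $f=0$ forces $h=0$.
\end{proof}

Each element of $A$ will itself have three digits, at scales $1,\eta,\eta^2$. At these scales the potential has the respective second derivatives
\[
(d_0,d_1,d_2)=(-\eta^2,0,-1).
\]
Put $K=\operatorname{diag}(2,3,\dots,k+1)$, $B=(K^2-I)^{-1}$, and
\[
\Gamma=\begin{bmatrix}\eta^2B&-\eta KB\\-\eta KB&B\end{bmatrix}.
\]
For $\eta>0$ the eigenvalues of $\Gamma$ are simple. Indeed, they are the roots of
\[
(j^2-1)t^2=(1+\eta^2)t+\eta^2,\qquad j=2,\dots,k+1.
\]
Each equation has two roots of opposite signs, and a root determines $j$.

For $y=(y^0,y^1,y^2)\in(\R^N)^3$ define
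\begin{gather*}
X(y)=\sum_l\eta^ly^l,\qquad \Pi(y)=\sum_ld_l\eta^ly^l,\\
U(y)=\frac12\sum_ld_l\eta^{2l}|y^l|^2+\sum_{l<j}d_l\eta^{l+j}\ip{y^l}{y^j},\\
\Phi(y)=q_\Gamma(X(y))-U(y),\qquad E(y)=\Gamma X(y)-\Pi(y).
\end{gather*}
Write $y^l=(a_l,b_l)\in\R^k\times\R^k$. The \emph{defects} of $y$ are
\[
\delta^0=(0,b_0),\qquad\delta^1=(0,b_1-Ka_0),\qquad\delta^2=(a_2,b_2-K^{-1}a_1).
\]
The quadratic form $\Phi$ need not be positive semidefinite. It is nevertheless nonnegative on bounded triples which have no small nonzero defects.

\begin{lemma}\label{gadget}
There is $\epsilon=\epsilon(N)\in(0,\frac14]$ with the following property. Let $0<\rho\le1$ and $\eta=\epsilon\rho$. Suppose $|y^l|\le\sqrt N$ for each $l$, and each defect is zero or has norm at least $\rho$. Then $\Phi(y)\ge\eta^3|E(y)|$. If all the defects vanish, then $\Phi(y)=0$.
\end{lemma}

\begin{proof}
Constants here depend only on $N$. The definitions give
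\begin{align}
2\Phi(y)&=\ip{E(y)}{X(y)}+\sum_{l<j}(d_j-d_l)\eta^{l+j}\ip{y^l}{y^j},\label{value}\\
\nabla_{y^l}\Phi(y)&=\eta^l\Big[E(y)+\sum_{j>l}(d_j-d_l)\eta^jy^j\Big].\label{grad}
\end{align}
Let $\bar y=y-\delta=\big((a_0,0),(a_1,Ka_0),(0,K^{-1}a_1)\big)$. Direct multiplication shows
\[
\Gamma(a,\eta Ka)=(-\eta^2a,0),\qquad\Gamma(a,\eta K^{-1}a)=(0,-\eta K^{-1}a).
\]
Hence $\Gamma X(\bar y)=-\eta^2(a_0,K^{-1}a_1)=\Pi(\bar y)$, that is, $E(\bar y)=0$. Then \eqref{value} gives
\[
2\Phi(\bar y)=\eta^3\ip{a_0}{a_1}-\eta^3\ip{Ka_0}{K^{-1}a_1}=0 .
\]
This settles the case $\delta=0$.

Otherwise let $l$ be the first index with $\delta^l\ne0$. Then $|\delta^l|\ge\rho\ge\eta$, and all defects are $O(1)$. By \eqref{grad}, $\nabla_{y^j}\Phi(\bar y)=O(\eta^{2j+1})$ for each $j$. Since $\Phi$ is a quadratic form,
\[
\Phi(y)=\ip{\nabla\Phi(\bar y)}\delta+\Phi(\delta)
=\tfrac12\eta^{2l}\ip{(\Gamma-d_lI)\delta^l}{\delta^l}+O(\eta^{2l+1}|\delta^l|).
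\]
We have $\ip{(\Gamma-d_lI)\delta^l}{\delta^l}\ge|\delta^l|^2/C$. For $l=0,1$ this holds because $\delta^l\in\{0\}\times\R^k$, $B>0$ and $d_l\le0$. For $l=2$ it holds because $\Gamma+I\ge(1-O(\eta))I$. So for small $\epsilon$,
\[
\Phi(y)\ge\eta^{2l}\rho|\delta^l|/C,\qquad|E(y)|=|E(\delta)|\le C\eta^l|\delta^l| .
\]
Thus $\Phi(y)\ge\eta^2\rho|E(y)|/C^2$, and it suffices to take $\epsilon\le C^{-2}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{open}]
We apply the two lemmas to $H=O\Gamma O^T$, for all $O$ in an open set of rotations.

\emph{Step 1: the digits.} Let $Z$ be a skew-symmetric $N\times N$ matrix whose $\nu=N(N-1)/2$ upper entries are indeterminates. The matrix $Q=\operatorname{adj}(I-Z)(I+Z)$ has integer polynomial entries of degree at most $N$. For real $Z$ we have $\det(I-Z)\ge1$, and the Cayley transform $Z\mapsto O=Q/\det(I-Z)$ is an open map into $SO(N)$.

For positive integers $d$ and $T$, let $\mathcal P(d,T)$ be the set of integer polynomials of degree less than $d$ in each indeterminate, with coefficients in $[-T,T]$. Choose an integer $L=L(N)\ge k+2$ such that $Q$ and $Q^T$ map $\mathcal P(d,T)^N$ into $\mathcal P(d+N,LT)^N$ for all $d,T$. Now fix $d$ and $T$, and put
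\[
e=d+2N,\qquad R=e^\nu,\qquad\mathcal P_1=\mathcal P(d+N,L^2T),\qquad\mathcal P_2=\mathcal P(e,L^4T).
\]

Let $\vartheta=2^{1/R}$, and let $Z_*$ have upper entries $\vartheta^{e^j}\in(1,2)$, $0\le j<\nu$. At $Z_*$, the monomials allowed in $\mathcal P_2$ take the values $1,\vartheta,\dots,\vartheta^{R-1}$. These are linearly independent over $\mathbb Q$, as $t^R-2$ is irreducible. So for $0\ne P\in\mathcal P_2$, the number $P(Z_*)$ is a nonzero algebraic integer in $\mathbb Q(\vartheta)$. Its $R$ conjugates have modulus at most $\Lambda=2RL^4T$, and their product is a nonzero integer. Hence $\Lambda^{1-R}\le|P(Z_*)|\le\Lambda$.

Write $[P]=P(Z)/(4\Lambda)$. Since $\mathcal P_2$ is finite, $Z_*$ has an open neighbourhood on which the entries of $Z$ are bounded by $2$ and
\begin{equation}\label{sep}
\tfrac18\Lambda^{-R}\le|[P]|\le\tfrac12\quad\text{for all }0\neq P\in\mathcal P_2 .
\end{equation}
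Take any $Z$ in this neighbourhood. Let $C_0=C_0(N)$ bound $\det(I-Z)$ there, and put
\[
\rho=\frac{\Lambda^{-R}}{8(k+1)C_0},\qquad\eta=\epsilon\rho,\qquad\lambda=\frac{\eta^3}{2N}.
\]
These numbers, and hence $\Gamma$, do not depend on $Z$.

By \eqref{sep}, the set $A_0=\{[P]:P\in\mathcal P_1\}\subset[-\frac12,\frac12]$ is $\rho$-separated. Let $A=A_0+\eta A_0+\eta^2A_0\subset[-1,1]$. Distinct triples of digits give points of $A$ at distance at least $\eta^2\rho/2\ge5\lambda$. In particular each $x\in A^N$ equals $X(\xi)$ for a unique $\xi\in(A_0^N)^3$.

\emph{Step 2: the inequality.} The formulas for $U$ and $\Pi$ separate over the coordinates. So they define functions $u,\pi$ on $A$ with $\sum u(x_i)=U(\xi)$ and $(\pi(x_i))_i=\Pi(\xi)$. They are also compatible with rotations. With $H=O\Gamma O^T$ and $y^l=O^T\xi^l$, we therefore have
\[
f(x)=\Phi(y),\qquad h(x)=OE(y).
\]
The entries of $b_0$, $b_1-Ka_0$, $a_2$ and $Kb_2-a_1$ all have the form $[P]/\det(I-Z)$ with $P\in\mathcal P_2$. By \eqref{sep}, each defect is zero or has norm at least $\rho$. Lemma \ref{gadget} gives $f\ge\eta^3|h|\ge2\lambda\|h\|_{\ell^1}$ on $A^N$.

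\emph{Step 3: counting zeros.} For $t_0,t_1\in\mathcal P(d,T)^k$ take
\[
\xi^0=[Q(t_0,0)],\qquad\xi^1=[Q(Kt_1,Kt_0)],\qquad\xi^2=[Q(0,t_1)].
\]
These vectors lie in $A_0^N$. Since $O^TQ$ is a nonzero scalar matrix, all the defects vanish, so $f(X(\xi))=0$. By \eqref{sep}, distinct pairs $(t_0,t_1)$ give distinct points. We obtain a set $F$ of at least $T^{Nd^\nu}$ zeros of $f$.

For fixed $d$ we have $\log(1/\lambda)=3R\log T+O(1)$. Lemma \ref{digits} thus gives a self-similar $H$-splitting set of dimension at least
\[
\frac{Nd^\nu\log T}{3(d+2N)^\nu\log T+O(1)} .
\]
This exceeds $s$ if we choose first $d$ and then $T$ large. By Lemma \ref{cm}, the set is the support of an optimizer.

\emph{Step 4: openness.} The conclusion now holds for $O\Gamma O^T+D$, for all $O$ in a nonempty open subset of $SO(N)$ and all diagonal $D$. It remains to show that the map $(O,D)\mapsto O\Gamma O^T+D$ is a submersion at one such point.

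Let $v_1,\dots,v_N$ be orthonormal eigenvectors of $\Gamma$. Because the eigenvalues are simple, infinitesimal variations of $O$ produce all symmetric matrices whose diagonal in the basis $(Ov_j)$ is zero. Variations of $D$ supply that diagonal exactly when the matrix $\big((Ov_j)_i^2\big)_{i,j}$ is invertible. Its determinant is real analytic on the connected group $SO(N)$. It equals $1$ when $O$ maps the $v_j$, up to sign, to the standard basis. So it is nonzero on a dense set, which completes the proof.
\end{proof}

\end{document}
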